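\documentclass[aps,prb,twocolumn]{revtex4}
\usepackage{amsmath,amssymb}
\newcommand{\mat}[1]{\mathsf{#1}}
\newcommand{\ve}[1]{{\bf #1}}
\newcommand{\eq}[1]{Eq.~(\ref{#1})}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\ket}[1]{|#1\rangle}

\begin{document}

\title{Rigorous cluster bounds for the Mott lobes and spectral functions\\ of the two-dimensional Bose-Hubbard model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Cluster methods approximate the Green's function of the Bose-Hubbard model by a Dyson equation built on a solvable reference system. We prove that the exact Green's function obeys this equation as a two-sided inequality, for any repulsion, temperature, and filling. It follows that the inverse susceptibilities of a periodic $L\times L$ cluster and of the infinite square lattice differ by at most $8t/L$, where $t$ is the hopping strength. This yields a necessary and sufficient finite-cluster criterion for the Mott phase and convergent error bars for its boundary, and it shows that the gap closes continuously. The lobes of mean-field theory and of cluster perturbation theory are proved to lie inside the exact ones. A $2\times2$ cluster gives $(t/U)_c>0.047$ at unit filling. Throughout the Mott phase, the broadened spectral function and the momentum distribution of a cluster have explicit errors which are exponentially small in $L$.
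\end{abstract}

\maketitle

\section{\label{sec:intro}Introduction}

Bosonic atoms in an optical lattice lose their phase coherence and form a Mott insulator when the lattice is made sufficiently deep. This has been seen in three and in two dimensions,\cite{experiments} and it is described by the Bose-Hubbard (BH) model.\cite{fisher} In the plane spanned by the hopping $t$ and the chemical potential $\mu$, measured in units of the repulsion $U$, the insulator occupies a sequence of lobes.

For the square lattice these lobes are well known numerically. Quantum Monte Carlo (QMC) simulations\cite{qmc} place the tip of the first one at $(t/U)_c=0.05974(3)$, in line with extrapolated strong-coupling series.\cite{series} Mean-field theory\cite{fisher} gives $0.0429$, and its cluster versions\cite{clustermf} give intermediate values. Knap, Arrigoni, and von der Linden\cite{knap} calculated the first two lobes, together with spectral functions and momentum distributions, in the variational cluster approach (VCA),\cite{vca} which builds on cluster perturbation theory (CPT).\cite{cpt} They found $(t/U)_c\approx0.067$. None of these calculations comes with a proven bound on its distance from the infinite lattice. For the cluster methods, even the sign of the error has been inferred by comparison with other numerical work.

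Rigorous knowledge is much more limited. Stability theorems imply a gap for sufficiently small $t/U$.\cite{stability} For a $d$-dimensional model with at most two bosons per site, Fern\'andez, Fr\"ohlich, and Ueltschi\cite{ffu} established the Mott phase for $0<\mu<U/4$ and $t<\mu/2d-ct^2/U$, with $c\le2^{11}d$. Recently the mean-field energy has been derived in the limit of large coordination number,\cite{fpp} and the phase diagram of the mean-field functional itself has been determined.\cite{flpp} Explicit charge gaps are available for other systems, namely hard-core bosons in a staggered potential\cite{alssy} and the fermionic Hubbard model.\cite{grover} To our knowledge, no rigorous method for the BH model in a fixed dimension covers the whole Mott phase.

Here we provide such a method. As in VCA, we compare the lattice with a reference system which has the same interaction and different one-particle parameters. We show that the two exact Green's functions satisfy a Dyson inequality, \eq{eq:dyson}. With it we obtain proven and convergent error bounds for the quantities studied in Ref.~\onlinecite{knap}: the phase boundary [Eqs.~(\ref{eq:fs})--(\ref{eq:haus})], the spectral function and density of states [\eq{eq:Aerr}], and the momentum distribution [\eq{eq:nerr}]. We also prove that CPT never overestimates a lobe, and we determine explicit insulating regions [Eqs.~(\ref{eq:mf}) and (\ref{eq:047})].

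Our technique has several antecedents. It is a switching argument of the kind known for the Ising\cite{switching} and classical XY models,\cite{lis} and its conclusions are relatives of the Gaussian inequality\cite{newman} and of the Simon-Lieb inequality and finite-size criterion.\cite{simonlieb} Simon-Lieb inequalities have been proved for the quantum Ising model\cite{bg} and very recently, by way of dimer models, for the quantum XY model,\cite{xy} which describes hard-core bosons. The latter is the closest earlier result that we know. Positivity on a doubled bosonic Fock space was exploited by Miyao\cite{miyao} and in Ref.~\onlinecite{flpp}. The strings used below resemble the loop representations of quantum spins,\cite{loops} and identities of the form (\ref{eq:pairing}) appear in counting problems under the name windability.\cite{mcquillan} What we add is a switching identity for bosons with finite repulsion and unbounded occupation, and a two-sided comparison of different one-particle parameters.

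Section~\ref{sec:model} fixes the notation. In Sec.~\ref{sec:method} we derive the Dyson inequality and relate the susceptibility to the gap. The square lattice is treated in Sec.~\ref{sec:results}, and Sec.~\ref{sec:conclusions} contains a summary and the questions left open.

\section{\label{sec:model}Model}

On a finite set of sites $\Lambda$ we consider
\begin{equation}
\hat H_{\mat K}=-\sum_{ij}K_{ij}\,b_i^\dagger b_j+\frac U2\sum_i\hat n_i(\hat n_i-1),
\label{eq:H}
\end{equation}
with $U>0$ and no restriction on the occupation numbers. The matrix $\mat K$ is real, with $K_{ij}\ge0$ for $i\ne j$. It need not be symmetric. The BH model has $K_{ij}=t>0$ for nearest neighbors and $K_{ii}=\mu$. An index $L$ refers to this model on the periodic $L\times L$ lattice, $L\ge3$.

For $N$ particles the interaction is at least $U(N^2/|\Lambda|-N)/2$, while the first term has norm $O(N)$. Hence all traces below converge absolutely. Let $S=\{a_1,\dots,a_m\}$ be a list of labeled creation and annihilation operators placed at imaginary times $0\le\tau_1\le\dots\le\tau_m\le\beta$, with a fixed order at equal times. We write
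\begin{equation}
W_{\mat K}(S)=\Tr\big[e^{-(\beta-\tau_m)\hat H}a_m\cdots e^{-(\tau_2-\tau_1)\hat H}a_1e^{-\tau_1\hat H}\big]
\end{equation}
and $Z=W_{\mat K}(\emptyset)$. Every factor has nonnegative entries in the occupation basis, so $W_{\mat K}(S)\ge0$.

For $x=(i,\tau)$ and $y=(j,\tau')$, the Green's function and its static part are
\begin{equation}
G(x,y)=\frac{W_{\mat K}(b_x,b_y^\dagger)}{Z},\qquad
C_{ij}=\int_0^\beta\! d\tau\,G(x,y).
\end{equation}
By cyclicity of the trace, $G$ depends on the times only through $\tau-\tau'$ modulo $\beta$. If all sites are equivalent under symmetries of $\mat K$, we call the system homogeneous. All row and column sums of $\mat C$ are then equal to one number $\chi$, the order-parameter susceptibility. Its inverse is denoted by $r=1/\chi$.

\section{\label{sec:method}Method}

\subsection{Switching between two copies}

We take two copies of the same system and distinguish them by a color $c=1,2$. Let $\hat s_i=\hat n_{i1}+\hat n_{i2}$. Since
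\[
\hat n_{i1}(\hat n_{i1}-1)+\hat n_{i2}(\hat n_{i2}-1)=\hat s_i(\hat s_i-1)-2\hat n_{i1}\hat n_{i2},
\]
the sum of the two Hamiltonians is
\begin{align}
\hat H_s&-\sum_{i\ne j}K_{ij}\,\delta_{cd}\,b_{ic}^\dagger b_{jd}\nonumber\\
&-\frac U4\sum_i\big(\sigma^x_{cd}\,b_{ic}^\dagger b_{id}^\dagger\big)\big(\sigma^x_{ef}\,b_{ie}b_{if}\big).
\label{eq:double}
\end{align}
Repeated colors are summed, $\sigma^x$ is the Pauli matrix, and $\hat H_s=\sum_i[U\hat s_i(\hat s_i-1)/2-K_{ii}\hat s_i]$ does not distinguish the colors.

Fix a list $X$ of operators and split it as $X=S_1\cup S_2$, where the operators in $S_c$ receive color $c$. Then $W(S_1)W(S_2)$ is a trace over the doubled Fock space. We expand it in a Dyson series in the two sums of \eq{eq:double}. Because $K_{ij}\ge0$ and $U>0$, all vertices have nonnegative coefficients. The series converges in each particle-number sector, and its terms may be summed in any order.

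We decompose the trace according to the values $s_i$ at time zero. Each vertex and each element of $X$ changes the $s_i$ by amounts which are independent of the colors. The exponentials of $\hat H_s$ therefore reduce to positive numbers which are independent of the colors as well. The projector onto $\hat s_i=s$ is
\begin{equation}
\frac1{s!}\sum_{c_1\dots c_s}b_{ic_1}^\dagger\cdots b_{ic_s}^\dagger\ket{\rm vac}\bra{\rm vac}\,b_{ic_s}\cdots b_{ic_1}.
\label{eq:proj}
\end{equation}
Thus the remaining trace is a vacuum expectation value, to which Wick's theorem applies. An annihilator can be contracted with any creator on the same site which stands to its right, and the contraction equals $\delta_{cd}$. The set of contraction schemes does not depend on the colors.

In a given scheme, every operator takes part in one contraction. Every operator outside $X$ is in addition linked to exactly one other operator by a color matrix. For the hopping vertex and for \eq{eq:proj} this matrix is $\delta$, and it links a creator to an annihilator. For the interaction vertex it is $\sigma^x$, and it links two operators of the same type. By following contractions and links in turn, we decompose the scheme into closed loops and open strings. The ends of the strings define a pairing $\pi$ of $X$.

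The operator type changes at each contraction and at each $\delta$ link, and it is preserved at each $\sigma^x$ link. A loop with $p$ links $\delta$ and $q$ links $\sigma^x$ has $p+q$ contractions and hence $2p+q$ changes of type. So $q$ is even, and the color sum of the loop is $2$. A string with the same numbers of links has $2p+q+1$ changes. Its color factor $(\sigma^x)^q$ is thus $\delta$ if its ends are of opposite type, and $\sigma^x$ if they are of the same type.

Accordingly, we call a pair in $X$ \emph{allowed} if it consists of a creator and an annihilator of equal color, or of two operators of equal type and different colors. Collecting all terms with the same pairing gives
\begin{equation}
W(S_1)\,W(S_2)=\sum_{\pi:\ \text{all pairs allowed}}p_X(\pi),
\label{eq:pairing}
\end{equation}
where the weights $p_X(\pi)\ge0$ do not depend on how $X$ is split.

An allowed pair remains allowed when both of its members change color. We fix $a\in X$ and sort the pairings in \eq{eq:pairing} by the partner $a'$ of $a$. Every pairing with a given $a'$ also contributes to the splitting in which $a$ and $a'$ have changed color. Therefore
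\begin{equation}
W(S_1)W(S_2)\le\sum_{a'}W(S_1\triangle\{a,a'\})\,W(S_2\triangle\{a,a'\}),
\label{eq:switch}
\end{equation}
where $\triangle$ is the symmetric difference and $a'$ runs over the allowed partners of $a$.

\subsection{Dyson inequality}

Now let $\mat K'$ define a reference system of the form (\ref{eq:H}), with the same sites and the same $U$. Let $\mat K^0$ be the entrywise minimum of $\mat K$ and $\mat K'$. The matrices $\mat V^1=\mat K-\mat K^0$ and $\mat V^2=\mat K'-\mat K^0$ have nonnegative entries, and their sum $\mat D$ is given by
\begin{equation}
D_{uv}=|K_{uv}-K'_{uv}|.
\end{equation}
We expand $W_{\mat K}$ in $\mat V^1$ and $W_{\mat K'}$ in $\mat V^2$. The product $ZZ'G(x,y)$ becomes a sum of terms $W_{\mat K^0}(S_1)W_{\mat K^0}(S_2)$. Here $S_1$ consists of $b_x$, $b_y^\dagger$, and $m_1$ vertices $b_u^\dagger b_v$ with coefficients $V^1_{uv}$, while $S_2$ consists of $m_2$ vertices with coefficients $V^2_{uv}$. The sites of the vertices are summed, their times are integrated over $[0,\beta]$, and there is a factor $1/(m_1!\,m_2!)$.

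We apply \eq{eq:switch} with $a=b_x$. There are three kinds of allowed partners.

(i) The partner is $b_y^\dagger$. Both operators move to the second copy, and the series sums to $ZZ'G'(x,y)$.

(ii) The partner is the creator $b_u^\dagger$ of a vertex in the first copy. After the switch, the second copy contains $b_x$ and $b_u^\dagger$, and the first retains $b_v$ and $b_y^\dagger$.

(iii) The partner is the annihilator $b_v$ of a vertex in the second copy. After the switch, the second copy again contains $b_x$ and $b_u^\dagger$, and the first contains $b_v$ and $b_y^\dagger$.

In the last two cases, the $m_c$ choices of the vertex turn $1/m_c!$ into $1/(m_c-1)!$. The other vertices then sum back to $\mat K$ in the first copy and to $\mat K'$ in the second. With the notation
\[
(G'\mat DG)(x,y)=\sum_{uv}\int_0^\beta\! d\sigma\,G'(x;u,\sigma)\,D_{uv}\,G(v,\sigma;y),
\]
these cases contribute $ZZ'\,G'\mat V^1G$ and $ZZ'\,G'\mat V^2G$. Hence $G\le G'+G'\mat DG$.

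For the opposite direction we start from $ZZ'G'(x,y)$, where $b_x$ and $b_y^\dagger$ lie in the second copy, and choose $a=b_y^\dagger$. Its partner is $b_x$, or the annihilator of a $\mat V^2$ vertex, or the creator of a $\mat V^1$ vertex. The first choice gives $ZZ'G$. The other two leave $b_x,b_u^\dagger$ in the second copy and $b_v,b_y^\dagger$ in the first, as before. Hence $G'\le G+G'\mat DG$. Together these bounds form the Dyson inequality
\begin{equation}
\boxed{\;|G(x,y)-G'(x,y)|\le(G'\mat DG)(x,y)\;}
\label{eq:dyson}
\end{equation}
It holds for all $U>0$, all $\beta$, and any two matrices with nonnegative off-diagonal entries. For comparison, CPT and VCA use $G-G'=G'(\mat K-\mat K')G$, which is exact for free bosons.

Integration over time gives, entry by entry,
\begin{equation}
|\mat C-\mat C'|\le\mat C'\mat D\mat C.
\label{eq:static}
\end{equation}
If both systems are homogeneous, the sum over all entries yields $|\Lambda|\,|\chi-\chi'|\le\chi\chi'\sum_{uv}D_{uv}$. We divide by $|\Lambda|\chi\chi'$ and obtain
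\begin{equation}
|r-r'|\le\frac1{|\Lambda|}\sum_{uv}|K_{uv}-K'_{uv}|.
\label{eq:lip}
\end{equation}

\subsection{\label{sec:gap}Susceptibility and excitation gap}

Consider the BH model on a finite, connected, homogeneous lattice. By the Perron-Frobenius theorem, the lowest state of each particle-number sector is unique and has strictly positive components. The overall ground state is therefore unique unless $\mu$ belongs to a discrete set $\mathcal X_\Lambda$ of level crossings. Let $\mu\notin\mathcal X_\Lambda$, let the ground state $\ket{0}$ have $N$ particles, and let $\Delta_\pm$ be the lowest excitation energies with $N\pm1$ particles ($\Delta_-=\infty$ if $N=0$). We first show that all other excitations lie above the smaller of the two.

Repeated use of \eq{eq:switch} with $S_2=\emptyset$ gives
\[
\langle b_i^m(\tau)\,b_i^{\dagger m}(0)\rangle\le m!\,G(i,\tau;i,0)^m .
\]
At $\beta=\infty$ the right side is $O(e^{-m\Delta_+\tau})$ for large $\tau$. The vector $b_i^{\dagger m}\ket0$ has positive overlap with the lowest state of $N+m$ particles, so this state has excitation energy at least $m\Delta_+$. In the same way, removing $m$ particles costs at least $m\Delta_-$.

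For neutral excitations, let $O$ be a product of equally many creators and annihilators. Let $X_\tau$ and $X_0$ list the operators in $O^\dagger(\tau)$ and $O(0)$, and let $X$ be their union. We apply \eq{eq:pairing} to both terms of $W(X)Z-W(X_\tau)W(X_0)$. Pairings which do not join the two times occur in both terms or in neither, and so they cancel. We drop the remaining negative terms and switch one joining pair in each positive term. This gives
\begin{equation}
W(X)Z-W(X_\tau)W(X_0)\le\sum_{a,a'}W(X\setminus\{a,a'\})W(a,a'),
\end{equation}
where $a\in X_\tau$ and $a'\in X_0$ are of opposite type. We divide by $Z^2$ and let $\beta\to\infty$. In each product on the right, one factor propagates $N+1$ particles for a time $\tau$ and the other propagates $N-1$. Thus, with $\epsilon_\alpha$ the excitation energies,
\[
\sum_{\alpha\ne0}|\bra\alpha O\ket0|^2e^{-\epsilon_\alpha\tau}\le\text{const}\times e^{-(\Delta_++\Delta_-)\tau}.
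\]
The vectors $O\ket0$ span the $N$-particle sector. \emph{Every neutral excitation therefore costs at least $\Delta_++\Delta_-$.}

Consequently the gap of $\hat H$ on the full Fock space is
\begin{equation}
\Delta_\Lambda=\min(\Delta_+,\Delta_-)=\mathrm{dist}(\mu,\mathcal X_\Lambda).
\label{eq:dist}
\end{equation}
The second equality holds because a shift $\delta\mu$ changes the cost of $m$ extra particles by $-m\,\delta\mu$, so that the first crossings occur at $\delta\mu=\pm\Delta_\pm$. We set $\Delta_\Lambda=0$ on $\mathcal X_\Lambda$.

Let $b_{\ve0}=|\Lambda|^{-1/2}\sum_ib_i$. For $\mu\notin\mathcal X_\Lambda$ and $\beta\to\infty$, the Lehmann representation gives
\begin{equation}
\chi=\sum_{\alpha\ne0}\frac{w_\alpha}{\epsilon_\alpha},\quad
w_\alpha=|\bra\alpha b_{\ve0}^\dagger\ket0|^2+|\bra\alpha b_{\ve0}\ket0|^2 .
\label{eq:lehmann}
\end{equation}
By \eq{eq:lip}, $r$ is Lipschitz continuous in $\mu$ with constant one, uniformly in $\beta$. Its zero-temperature limit therefore exists for every $\mu$ and has the same property. When $\mu$ approaches a crossing from below, $\Delta_+$ tends to zero while the corresponding weight stays fixed and positive. So $r$ vanishes precisely on $\mathcal X_\Lambda$, and \eq{eq:dist} implies
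\begin{equation}
r\le\Delta_\Lambda .
\label{eq:lower}
\end{equation}

For an upper bound we specialize to the square lattice and to $\mu\ge-4t$. (For smaller $\mu$ the ground state is empty and $r=\Delta_\Lambda=-\mu-4t$.) With $n=N/|\Lambda|$, the first-moment sum rule reads
\[
\sum_\alpha w_\alpha\epsilon_\alpha=\langle[[b_{\ve0},\hat H],b_{\ve0}^\dagger]\rangle=2Un-\mu-4t .
\]
The ground-state energy is at least $N[U(n-1)/2-\mu-4t]$ and at most zero, so $n\le1+2(\mu+4t)/U$. Hence
\begin{equation}
\sum_\alpha w_\alpha\epsilon_\alpha\le F\equiv2U+3(\mu+4t).
\label{eq:F}
\end{equation}
Equation~(\ref{eq:lehmann}) now gives $\chi\le F/\Delta_\Lambda^2$. Together with \eq{eq:lower} we have
\begin{equation}
r_L\le\Delta_L\le\sqrt{F\,r_L}\,.
\label{eq:sandwich}
\end{equation}

\section{\label{sec:results}Results}

\emph{Phase boundary.} Let $M$ be a multiple of $L$. As reference for the periodic $M\times M$ lattice we cut it into $L\times L$ blocks and close each block periodically. Let $q_u\in\{0,1,2\}$ be the number of bonds which leave the block at site $u$. At this site $q_u$ bonds are removed and $q_u$ are added, so $\sum_vD_{uv}=2tq_u$. The $q_u$ of one block add up to $4L$. Both systems are homogeneous, and \eq{eq:lip} gives $|r_M-r_L|\le8t/L$.

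Two arbitrary sizes can be compared through their product. Hence $r_L$ is a Cauchy sequence, and its limit $r_\infty$ satisfies
\begin{equation}
\boxed{\;|r_\infty-r_L|\le\frac{8t}{L}\;}
\label{eq:fs}
\end{equation}
for all $t$, $U$, $\mu$, and temperatures, including critical points. From here on the temperature is zero.

At fixed $t$, let $\mathcal X$ be the closed set of $\mu$ on which $r_\infty=0$. It contains $-4t$. By Eqs.~(\ref{eq:dist}), (\ref{eq:sandwich}), and (\ref{eq:fs}), each point of $\mathcal X$ is within $\sqrt{8tF/L}$ of a crossing of the cluster. Conversely, a compact interval disjoint from $\mathcal X$ contains no crossing for large $L$, since there $r_L>0$. It follows that the gap of the infinite lattice exists,
\[
\Delta\equiv\lim_{L\to\infty}\Delta_L=\mathrm{dist}(\mu,\mathcal X).
\]
We define the Mott phase, including the empty lattice, by $\Delta>0$. It is incompressible by construction, and we show below that its density is an integer. Passing to the limit in \eq{eq:sandwich} gives $r_\infty\le\Delta\le\sqrt{Fr_\infty}$. Thus for every $L\ge3$
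\begin{equation}
r_L-\frac{8t}L\;\le\;\Delta\;\le\;\sqrt{F\Big(r_L+\frac{8t}L\Big)} .
\label{eq:gap}
\end{equation}
In particular, \emph{a point $(t,\mu)$ belongs to the Mott phase if and only if $\chi_L<L/8t$ for some $L\ge3$.} The exact gapless set and the level crossings of a cluster also locate each other,
\begin{equation}
\left.\begin{array}{ll}
\mathrm{dist}(\mu,\mathcal X_L), &\mu\in\mathcal X\\[2pt]
\mathrm{dist}(\mu,\mathcal X), &\mu\in\mathcal X_L
\end{array}\right\}\le\sqrt{\frac{8tF(\mu)}L}\,.
\label{eq:haus}
\end{equation}
The first line was obtained above, and the second is \eq{eq:gap} at $r_L=0$.

Now let $(t_0,\mu_0)$ be any gapless point. Equation~(\ref{eq:lip}) gives $r_\infty(t,\mu)\le4|t-t_0|+|\mu-\mu_0|$, and hence
\begin{equation}
\Delta(t,\mu)\le\sqrt{F\,\big(4|t-t_0|+|\mu-\mu_0|\big)} .
\end{equation}
Since $r_\infty$ is continuous, the Mott phase is open and all points of its boundary are gapless. The gap therefore closes continuously along the entire boundary, and the susceptibility diverges there with an exponent $\gamma\ge1$.

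\emph{Cluster perturbation theory.} Next we take identical open clusters with nondegenerate ground states as reference, so that $\mat D=\mat K-\mat K'$ is the intercluster hopping. Let $\mat D_{\ve0}$ be its Fourier component at zero superlattice wave vector, and let $\lambda$ be the spectral radius of the cluster matrix $\mat C'\mat D_{\ve0}$. This matrix has nonnegative entries, so $\lambda$ is one of its eigenvalues. The CPT lobes are the region $\lambda<1$. At $\lambda=1$ the CPT Green's function acquires a pole at zero frequency, which is also the linear instability of cluster mean-field theory.

If $\lambda<1$, the same is true for all large $\beta$. We iterate $G\le G'+G'\mat DG$. The remainder after $m$ steps is at most $\sup G$ times a row sum of $(\mat C'\mat D_{\ve0})^m$, and it tends to zero. Thus
\begin{equation}
G\le G'+G'\mat DG'+G'\mat DG'\mat DG'+\dots=G_{\rm CPT}
\label{eq:cpt}
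\end{equation}
pointwise in space and imaginary time. Consequently $\chi$ is bounded by the largest row sum of $(1-\mat C'\mat D_{\ve0})^{-1}\mat C'$, independently of the volume, and $r_\infty>0$. \emph{For every cluster shape, the CPT lobes lie inside the exact Mott phase.} An overestimate such as the VCA value $0.067$ of Ref.~\onlinecite{knap} is therefore impossible in CPT. The bound does not carry over to VCA, because a shifted cluster chemical potential can make the diagonal of $\mat K-\mat K'$ negative.

\emph{Explicit lobes.} A single site with $(g-1)U<\mu<gU$ holds $g\ge1$ particles and has
\[
\chi_{\rm at}=\frac{g+1}{gU-\mu}+\frac g{\mu-(g-1)U}.
\]
By \eq{eq:lip}, $r_L\ge r_{\rm at}-4t$ for every $L$. The lattice is therefore gapped whenever
\begin{equation}
4t<\frac{(gU-\mu)\,[\mu-(g-1)U]}{\mu+U}.
\label{eq:mf}
\end{equation}
Its density is $g$, because no level crossing occurs when the hopping is raised from zero to $t$. Equation~(\ref{eq:mf}) describes the entire mean-field lobe. Its tip lies at $t/U=(\sqrt{g+1}-\sqrt g)^2/4$, which exceeds $0.0428$ for $g=1$ and $0.0252$ for $g=2$. Below the tip, the width of the interval (\ref{eq:mf}) gives
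\begin{equation}
\Delta_++\Delta_-\ge\sqrt{U^2-8(2g+1)\,tU+16t^2}\,.
\end{equation}
By Sec.~\ref{sec:gap} this is also a lower bound for the neutral gap.

To go beyond mean-field theory we use open $2\times2$ clusters, which are homogeneous. Equation~(\ref{eq:lip}) gives
\begin{equation}
r_L\ge r_\square-2t\quad(L\text{ even}),\qquad r_\square\ge r_{\rm at}-2t .
\label{eq:plaq}
\end{equation}
We set $U=1$, $\mu=0.4$, and $t=0.047$. Then $r_{\rm at}=6/35>2t$, so the ground state of the plaquette has four particles. We now bound $\chi_\square$ in a way that can be checked by hand.

We write states as $\sum_{\ve n}f(\ve n)\prod_i(b_i^\dagger)^{n_i}/n_i!\,\ket{\rm vac}$. Then $(b_if)(\ve n)=f(\ve n+\ve e_i)$ and $(b_i^\dagger f)(\ve n)=n_if(\ve n-\ve e_i)$. Only functions invariant under the symmetries of the square are needed. Their scalar product is $\langle f,f'\rangle=\sum\kappa ff'$, where the sum runs over the classes of configurations in Table~\ref{tab} and $\kappa$ is the size of a class divided by $\prod_in_i!$.

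Let $I$ be the interaction energy, $-t\mat J$ the hopping term, $B=\sum_ib_i$, and
\[
h=I-t\mat J-\mu(N-4)+0.036 .
\]
Let $f$ be the ground state, normalized by $f(1111)=1$, and let $-\delta$ be its eigenvalue of $h$. The excitation energies are the eigenvalues of $h+\delta$. The table lists positive trial vectors $v_N$ for $N=3,4,5$. It gives $\langle v_4,hv_4\rangle<(-0.96+0.27)\times10^{-4}<0$, and so $\delta>0$. The first row of the eigenvalue equation reads $8t\,f(2011)=0.036+\delta$. Hence
\[
\langle f,f\rangle\ge1+4\,(0.036/0.376)^2>1.0366 .
\]

\begin{table*}
\caption{\label{tab}The $2\times2$ cluster at $U=1$, $t=0.047$, $\mu=0.4$. Occupations are listed in order around the square, and $[j]$ denotes the value of a function on class $j$ of the same block. The last column is $Bv_4$ for $N=3$ and $B^\dagger v_4$ for $N=5$. All entries are exact.}
\begin{ruledtabular}
\begin{tabular}{ccccclccc}
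$N$&class&$\ve n$&$\kappa$&$I$&action of $\mat J$&$v_N$&$hv_N$&source\\\hline
4&1&1111&1&0&$8[2]$&1&$-0.960\times10^{-4}$&\\
&2&2011&4&1&$2[1]+3[3]+[4]+[5]+[7]$&0.0960&$0.463\times10^{-4}$&\\
&3&2101&2&1&$6[2]+2[6]$&0.0264&$1.092\times10^{-4}$&\\
&4&2200&1&2&$4[2]+4[6]$&0.0091&$1.412\times10^{-4}$&\\
&5&2020&1/2&2&$8[2]$&0.0178&$1.448\times10^{-4}$&\\
&6&3100&4/3&3&$3[3]+3[4]+[7]+[8]$&0.0018&$0.269\times10^{-4}$&\\
&7&3010&2/3&3&$6[2]+2[6]$&0.0090&$0.828\times10^{-4}$&\\
&8&4000&1/6&6&$8[6]$&0.0002&$5.304\times10^{-4}$&\\\hline
3&1&1110&4&0&$2[1]+2[2]+2[3]$&3.87&1.22108&1.2184\\
&2&2100&4&1&$2[1]+2[2]+[3]+[4]$&0.40&0.13871&0.1333\\
&3&2010&2&1&$4[1]+2[2]$&0.69&0.22568&0.2188\\
&4&3000&2/3&3&$6[2]$&0.04&0.02464&0.0128\\\hline
5&1&2111&2&1&$4[1]+2[2]+2[3]+2[4]$&5.37&2.22246&2.2184\\
&2&2210&2&2&$2[1]+[2]+2[3]+2[4]+2[5]+[6]$&0.57&0.25854&0.2539\\
&3&2120&1&2&$4[1]+4[2]+2[7]$&0.94&0.40984&0.4018\\
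&4&3110&4/3&3&$3[1]+3[2]+[5]+[6]+[7]+[9]$&0.44&0.30726&0.2988\\
&5&3101&2/3&3&$6[2]+2[4]+2[8]$&0.11&0.08692&0.0828\\
&6&3200&2/3&4&$3[2]+2[4]+3[6]+2[8]$&0.05&0.05208&0.0309\\
&7&3020&1/3&4&$6[3]+4[4]$&0.12&0.08852&0.0714\\
&8&4100&1/3&6&$4[5]+4[6]+[9]+[10]$&0.01&0.02393&0.0074\\
&9&4010&1/6&6&$8[4]+2[8]$&0.04&0.05906&0.0362\\
&10&5000&1/30&10&$10[8]$&0.01&0.09166&0.0010
\end{tabular}
\end{ruledtabular}
\end{table*}

A positive definite matrix with nonpositive off-diagonal entries has an entrywise nonnegative inverse. This applies to $h+\delta$ for $N=3$ and $N=5$, and for $N=4$ once the class $1111$ is deleted. The vector $v_4-f$ vanishes on that class, and $(h+\delta)(v_4-f)\ge hv_4\ge0$ on all others. Therefore $f\le v_4$. The table further shows that
\begin{align*}
(h+\delta)v_3&\ge Bv_4\ge Bf,\\
(h+\delta)v_5&\ge B^\dagger v_4\ge B^\dagger f .
\end{align*}
Thus $(h+\delta)^{-1}Bf\le v_3$ and $(h+\delta)^{-1}B^\dagger f\le v_5$. With $b_{\ve0}=B/2$, \eq{eq:lehmann} yields
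\begin{align}
\chi_\square&\le\frac{\langle Bv_4,v_3\rangle+\langle B^\dagger v_4,v_5\rangle}{4\,\langle f,f\rangle}\nonumber\\
&<\frac{19.377+24.679}{4\times1.0366}<10.63<\frac1{2t}.
\end{align}
So $r_\square-2t>0$ at $t=0.047$. By \eq{eq:lip} this difference is continuous and nonincreasing in $t$, and it is therefore positive from $t=0$ to slightly beyond $0.047$. According to \eq{eq:plaq}, this whole segment of the line $\mu=0.4$ is gapped and has unit density. The tip of the first lobe thus obeys
\begin{equation}
(t/U)_c>0.047 .
\label{eq:047}
\end{equation}
In particular, the exact lobe is strictly larger than the mean-field lobe.

\emph{Spectral function and density of states.} Inside the Mott phase the error can be made exponentially small. Let $L=2\ell+1$ and $M\ge L+2$. As reference for the $M\times M$ lattice we cut out a single block $|j|_\infty\le\ell$ and close it periodically. For $x$ at the center of the block, $G'(x,\cdot)$ equals $G_L(x,\cdot)$, extended by zero outside the block. Equation~(\ref{eq:dyson}) gives
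\begin{equation}
\sum_j\int d\tau\,\big|G_M(0,\tau;j,0)-G_L(0,\tau;j,0)\big|\le\varphi_L\,\chi_M,
\label{eq:L1}
\end{equation}
where
\begin{equation}
\varphi_L=2t\sum_uq_u\,(\mat C_L)_{0u}
\end{equation}
is determined by the cluster alone. In particular $r_M\ge(1-\varphi_L)r_L$, so $\varphi_L<1$ also certifies the Mott phase. In that case both ground states are unique, and \eq{eq:L1} passes to $\beta=\infty$ by Fatou's lemma, with $\tau$ taken in $[-\beta/2,\beta/2]$.

To estimate $\varphi_L$ we use an imaginary gauge transformation in the manner of Combes and Thomas.\cite{ct} On the cluster, put $\tilde K_{uv}=e^{-a|u|_\infty}K_{uv}e^{a|v|_\infty}$ with $a>0$. The corresponding Hamiltonian is similar to $\hat H$, and $\tilde C_{0j}=C_{0j}e^{a|j|_\infty}$. The row sums of $|\tilde{\mat K}-\mat K|$ are at most $4t(e^a-1)$. By \eq{eq:static}, the largest row sum $\tilde\chi$ of $\tilde{\mat C}$ satisfies
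\[
\tilde\chi\le\chi_L+4t(e^a-1)\chi_L\tilde\chi .
\]
The choice $e^a=1+1/(8t\chi_L)$ gives $\tilde\chi\le2\chi_L$. Since $q_u\le2$, and $q_u=0$ unless $|u|_\infty=\ell$, we find
\begin{equation}
\varphi_L\le8t\chi_L\Big(1+\frac1{8t\chi_L}\Big)^{-\ell}.
\label{eq:phi}
\end{equation}
At every point of the Mott phase $\chi_L$ has a finite limit, and so $\varphi_L$ decays exponentially. In what follows we assume $\varphi_L\le1/2$, which implies $\chi_M\le2\chi_L$.

Let $M>L$ be a multiple of $L$, and let $\ve k$ be a wave vector of the cluster. For either system, the Green's function at complex frequency has the form
\[
\mathcal G(\ve k,z)=\sum_{\rm particles}\frac{w_\alpha(\ve k)}{z-\epsilon_\alpha}-\sum_{\rm holes}\frac{w_\alpha(\ve k)}{z+\epsilon_\alpha},
\]
with $w_\alpha(\ve k)\ge0$. On the imaginary axis, $-\mathcal G$ is the Fourier transform of $G$. Hence $|\mathcal G_M-\mathcal G_L|\le2\chi_L\varphi_L$ there, by \eq{eq:L1}. Moreover, $G\ge0$ implies $\sum_\alpha w_\alpha(\ve k)/\epsilon_\alpha\le\chi$. In the upper half plane $|z\pm\epsilon|\ge\epsilon\sin(\arg z)$, and therefore
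\[
|\mathcal G_M(\ve k,z)-\mathcal G_L(\ve k,z)|\le\frac{3\chi_L}{\sin(\arg z)} .
\]

The spectral function with broadening $\eta>0$ is $A(\ve k,\omega)=-\mathrm{Im}\,\mathcal G(\ve k,\omega+i\eta)/\pi$. Let $\theta=\arctan(\eta/|\omega|)\in(0,\pi/2]$. In the sector $\theta/2\le\arg z\le\pi/2$, the analytic function $\mathcal G_M-\mathcal G_L$ is bounded by $3\chi_L/\sin(\theta/2)$. On the edge $\arg z=\pi/2$ it is bounded by $\varphi_L$ times this number. We apply Hadamard's three-lines theorem in the variable $\ln z$, using the mirror sector for $\omega<0$. The result is
\begin{equation}
|A_M(\ve k,\omega)-A_L(\ve k,\omega)|\le\frac{3\chi_L}{\pi\sin(\theta/2)}\;\varphi_L^{\,\theta/(\pi-\theta)} .
\label{eq:Aerr}
\end{equation}
The right side is independent of $M$, involves only static properties of the cluster, and vanishes exponentially with $L$. The same bound holds for the density of states. Indeed, the local Green's function is the term $j=0$ of \eq{eq:L1}, and as an average of $\mathcal G$ over $\ve k$ it obeys the same estimate in the upper half plane.

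\emph{Momentum distribution.} We finally sum \eq{eq:dyson} over $j$ at equal times, with the creator on the left. The function $\sum_jG_M(v,\sigma;j,0)$ is convex in $\sigma\in(0,\beta)$. It is thus bounded by $\langle b_{\ve0}b_{\ve0}^\dagger\rangle$, the larger of its end-point values. At zero temperature this is at most $\sum_\alpha w_\alpha\le\sqrt{F\chi_M}$, by Eqs.~(\ref{eq:lehmann}) and (\ref{eq:F}) and the Cauchy-Schwarz inequality. Hence
\begin{align}
|n_M(\ve k)-n_L(\ve k)|&\le\sum_j\big|\langle b_j^\dagger b_0\rangle_M-\langle b_j^\dagger b_0\rangle_L\big|\nonumber\\
&\le\varphi_L\sqrt{2F\chi_L}\,,
\label{eq:nerr}
\end{align}
where $b_0$ acts on the central site.

The second inequality holds for all $M\ge L+2$. Its term $j=0$ shows that in the Mott phase the density has a limit $n$, from which $n_L$ differs by an exponentially small amount. Since $L^2n_L$ is an integer, the distance of $L^2n$ from the integers tends to zero along odd $L$. The second difference of the odd squares is $8$, so $8n$ is an integer. As $L^2\equiv1\pmod8$, $n$ itself is an integer, as stated above.

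\section{\label{sec:conclusions}Conclusions}

We have shown that the Dyson equation underlying cluster methods for the BH model holds for the exact Green's functions as an inequality. It turns a finite cluster into a controlled approximation of the infinite lattice at every value of $t/U$. The Mott phase is exactly the region in which some periodic cluster has $\chi_L<L/8t$, and its gap closes continuously. Within it, spectral functions, densities of states, and momentum distributions converge exponentially, with error bounds that need only static cluster data. All CPT lobes are inner bounds. Section~\ref{sec:method} up to \eq{eq:lower} makes no use of the dimension, and the finite-size and mean-field bounds extend to hypercubic lattices when $4t$ is replaced by $2dt$.

These results complement QMC rather than exceed its numerical precision. The explicit bound $0.047$ comes from a cluster small enough to be treated by hand, and it amounts to $79\%$ of the QMC value. By \eq{eq:fs}, every remaining point of the lobe is certified by a sufficiently large cluster. We have not proved that the lobes end at a finite hopping, nor that the gapless region has long-range order. In that region we obtain only the divergence $\chi_L\ge L/8t$.

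\end{document}
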